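\documentclass[12pt]{iopart}
\usepackage{hyperref}

\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\CZ}{\mathrm{CZ}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\textit{Proof.} }{\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{Quantum Computing Using Overtaking Atoms in a Single Beam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum computer built on flying qubits can reuse the same few components indefinitely, but its qubits decay while they wait. If $\eta$ is the error per qubit per clock tick, existing fault-tolerant schemes with a fixed number of components protect one logical qubit with an error of $\exp(-c\eta^{-1/2})$. We show that one straight atomic beam and two microwave cavities can store and process of order $1/\eta$ logical qubits with an error of $\exp(-c/\eta)$. We also show that both scalings are optimal for any machine with a fixed number of sources and stationary qubits. The atoms are launched at slightly different speeds and overtake one another between the cavities. The device can therefore produce any graph state of bounded degree, and each fault, including the loss of an atom, has only a local effect. The guarantees are asymptotic, and follow by combining this architecture with recent theorems on good quantum codes.
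\end{abstract}

\maketitle

Cluster state quantum computing separates the production of entanglement from its use: a large entangled state is prepared, and the algorithm is carried out by measuring its qubits one at a time \cite{RB}. The state can be consumed while it is still being made, which suits qubits that fly through a fixed apparatus. Blythe and Varcoe \cite{BV} proposed such a computer in which beams of Rydberg atoms cross in an array of microwave cavities. Their default resource is a two dimensional cluster with missing links, and every row of it needs its own beam, cavities and detector. They raised fault tolerance as a possibility but did not establish it.

Later work has shown that the hardware need not grow with the cluster. One emitter can produce a linear cluster \cite{Schon,LR}, bimodal cavities can produce two dimensional strips \cite{Gonta}, and an emitter with fixed delay lines can produce lattices in two or more dimensions \cite{Pichler,Shi}. Wan \etal \cite{Wan} obtained a fault-tolerant qubit in this way from a constant number of components, and a related use of delay lines appears in \cite{Bombin}. Such a machine is limited by the probability $\eta$ that a waiting qubit suffers an error in one clock tick. A layer of a three dimensional cluster of distance $d$ takes of order $d^2$ ticks to emit, so $d$ is limited to order $\eta^{-1/2}$ and the logical error scales as $\exp(-c\eta^{-1/2})$. Kim, Han and Kim \cite{Kim} find $\exp(-c\sqrt{m/\eta})$ with $m$ emitters, and reach $\exp(-c/\eta)$ by letting $m$ grow in proportion to the distance. These are the best scalings we know of for machines of this kind.

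Two developments suggest that more is possible. Quantum Tanner codes have constant rate and linear distance \cite{LZ}, and can be corrected from a single noisy round of checks \cite{Gu}. Very recently Gay and Granha Jeronimo \cite{GJ} have shown how to compute at constant space overhead while a constant fraction of the qubits is corrupted at every step. Both results need the connectivity of an expander graph. Fixed delays do not directly supply it, since with $s$ delay lengths at most $(2r+1)^s$ time bins lie within $r$ steps of a given one. More general photonic connectivity has been studied with many emitters \cite{Chen} or with switched variable delays \cite{deFelice}, at the cost of additional components.

An atom has a freedom that a photon in a fibre lacks: its speed can be chosen. A stretch of empty space is then a delay line with a separate setting for every atom. Velocity has recently been used to address atoms in tweezer arrays \cite{Lib}, and here we use it to permute them. Figure \ref{fig:device} shows the whole apparatus. In this paper we prove that it generates arbitrary graph states (Theorem \ref{th:graph}) and runs circuits of arbitrary connectivity with only local noise (Theorem \ref{th:noise}). Together with the coding results just cited, this gives of order $1/\eta$ logical qubits at an error of $\exp(-c/\eta)$ (Theorem \ref{th:main}). We then prove that neither scaling can be improved (Theorem \ref{th:limit}).

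\begin{figure}[tbp]
\begin{center}
\fbox{source $\to$ R $\to$ cavity A $\to$ R}
$\;\stackrel{\mbox{\scriptsize free flight}}{\longrightarrow}\;$
\fbox{R $\to$ cavity B $\to$ R $\to$ detector}
\end{center}
\caption{\label{fig:device}The two stations of the device, with rotation zones R. Station A entangles consecutive atoms into small stars. The atoms change order in flight, and station B joins the stars through atoms that now arrive consecutively.}
\end{figure}

\section{Graph state quantum computing}

The state $\ket{G}$ of a graph $G=(V,E)$ is obtained by preparing a qubit in $\ket{+}$ at each vertex and applying the controlled phase gate $\CZ$ along each edge. We need two standard identities.

The first assembles $\ket{G}$ from small pieces, as in the valence bond picture \cite{VC} and in fusion schemes \cite{BR}. To attach a \emph{link} to a qubit is to apply $\CZ$ between it and a fresh $\ket{+}$. This is the isometry
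\begin{equation}
K\ket{x}=\ket{x}\otimes H\ket{x},\qquad x\in\{0,1\},
\end{equation}
where $H$ is the Hadamard gate. A \emph{star} is a vertex qubit with one link for each of its edges. To \emph{fuse} two links is to apply $\CZ$ between them and measure both in the $X$ basis. If the links belong to vertices with values $x_i$ and $x_j$, the outcomes $s,s'$ have amplitude
\begin{equation}\label{eq:fuse}
\frac14\sum_{y,y'}(-1)^{x_iy+x_jy'+yy'+sy+s'y'}=\frac12(-1)^{(x_i+s)(x_j+s')},
\end{equation}
because the sum over $y$ forces $y'=x_i+s$ modulo 2. The outcomes are therefore uniformly random, and up to a sign the vertices undergo $Z_i^{s'}Z_j^{s}\,\CZ_{ij}$. This holds whatever their state and whatever other links they carry.

The second identity moves a qubit along an edge \cite{RB}. Write $J(\alpha)=H\,\mathrm{diag}(1,\rme^{\rmi\alpha})$. Suppose that a qubit in the state $X^xZ^z\ket{\psi}$, where the \emph{Pauli frame} $(x,z)$ is known, is joined by $\CZ$ to a new qubit in $\ket{+}$. Measure the old qubit in the basis $(\ket{0}+(-1)^r\rme^{-\rmi\theta}\ket{1})/\sqrt2$ with $\theta=(-1)^x\alpha$. The outcome $r$ is uniformly random and the new qubit is left in
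\begin{equation}\label{eq:step}
X^rJ(\theta)X^xZ^z\ket{\psi}\;\propto\;X^{r+z}Z^{x}J(\alpha)\ket{\psi}.
\end{equation}
If the old qubit is instead measured in the $Z$ basis with outcome $r$, then $r+x$ is the result of a $Z$ measurement on $\ket{\psi}$, and the new qubit is left in $Z^r\ket{+}$. Up to the frame this measures the qubit and replaces it by $\ket{+}$, an operation we call $M$. The choice of basis alone thus selects between $J(\alpha)$ and $M$.

\section{The architecture}

The atoms have three levels. Each cavity couples $\ket{f}$ to the higher level $\ket{e}$ with strength $\Omega$ and does not couple to $\ket{g}$. An atomic qubit is stored as $\ket{0}=\ket{g}$, $\ket{1}=\ket{f}$, and a cavity qubit as zero or one photon. The rotation zones apply any chosen unitary to the three levels. A Stark field holds an atom on resonance for a chosen time $t$, giving
\begin{eqnarray}
\ket{e,0}&\rightarrow&\cos\Omega t\,\ket{e,0}-\rmi\sin\Omega t\,\ket{f,1},\\
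\ket{f,1}&\rightarrow&\cos\Omega t\,\ket{f,1}-\rmi\sin\Omega t\,\ket{e,0},
\end{eqnarray}
while $\ket{f,0}$, $\ket{g,0}$ and $\ket{g,1}$ are unchanged. We use five operations, of which the first three are familiar from microwave cavity QED \cite{Maitre,Rausch}.
\begin{itemize}
\item \emph{Load.} The first zone maps $\ket{g}\to\ket{f}$ and $\ket{f}\to\rmi\ket{e}$. A pulse with $\Omega t=\pi/2$ then moves the atomic qubit into the empty cavity.
\item \emph{Phase.} A pulse with $\Omega t=\pi$ applies $\CZ$ between the atom and the cavity.
\item \emph{Unload.} An atom in $\ket{f}$ receives a pulse with $\Omega t=\pi/2$, and the second zone maps $\ket{f}\to\ket{g}$ and $\ket{e}\to\rmi\ket{f}$. The atom takes the cavity qubit and leaves the vacuum.
\item \emph{Pass.} The atom is kept off resonance and does not interact.
\item \emph{Reset.} The cavity field, whatever it is, is discarded and replaced by the vacuum.
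\end{itemize}
Time is divided into ticks of length $\tau$. A tick is long enough for the slowest atom to cross a station and, at B, to be detected. Each station performs at most one operation per tick. The station entrances are a distance $\Lambda$ apart, and every atom keeps the speed with which it was launched.

\begin{theorem}\label{th:graph}
Let $G$ have maximum degree at most $\Delta\ge1$, and let its vertices be numbered so that neighbours differ by at most $W$. For any $\delta>0$ put
\begin{equation}\label{eq:sizes}
L=4\Delta+2,\qquad D=\lceil (W+2)L/\delta\rceil,\qquad F=D+(W+2)L,
\end{equation}
and let $\Lambda=v_0D\tau$. There is a sequence of launch speeds between $v_0/(1+\delta)$ and $v_0$, fixed in advance, for which the device delivers $\ket{G}$ to the detector. The vertices arrive in order, one every $L$ ticks, each with a $Z$ correction that is known before it arrives. The process uses $2|V|+3|E|$ atoms, and none stays in the device for more than $F$ ticks.
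\end{theorem}

\begin{proof}
Group the ticks at each station into \emph{cycles} of $L$ slots, one cycle for each vertex. Let cycle $j$ begin $D+L$ ticks later at B than at A. Call $\{i,j\}\in E$ a back edge of $j$ if $i<j$.

In cycle $j$, station A resets its cavity and a donor atom loads $\ket{+}$. For each neighbour $i$ of $j$, a link atom $h_{ji}$ prepared in $\ket{+}$ receives a phase pulse. A vertex atom then unloads the cavity, which completes the star of $j$. Finally one blank atom in $\ket{f}$ passes for each back edge of $j$. This takes at most $2\Delta+3\le L$ slots.

In cycle $j$, station B spends four slots on each back edge $\{i,j\}$. The cavity is reset; $h_{ij}$ loads it; $h_{ji}$ receives a phase pulse and is measured in $X$; and the blank atom unloads the cavity and is measured in $X$. This fuses the two links. The spent donor of $j$ passes in slot $L-1$, and the vertex atom of $j-W$ passes in slot $L$. Station B runs for $W$ extra cycles at the end to receive the last vertex atoms.

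Every atom now has its own slot $a$ of a cycle $j$ at A, and its own slot $a'$ of a cycle $j'$ at B, with $j\le j'\le j+W$. Its flight must last
\begin{equation}
n=D+L+(j'-j)L+a'-a
\end{equation}
ticks. Since $|a'-a|<L$ we have $D<n<F\le(1+\delta)D$. The required speed $v_0D/n$ therefore lies in the stated range.

Each edge is fused once, so (\ref{eq:fuse}) gives $\ket{G}$ up to known $Z$ operators. All edges at $j$ are fused before the last slot of cycle $j+W$, when the vertex atom of $j$ arrives. Later operations act on other atoms and commute with its measurement. The count is two atoms for each vertex and three for each edge.
\end{proof}

\section{Exploiting the architecture}\label{sec:exploit}

The lifetime $F$ does not depend on the number of vertices. Taking $\Delta=4$ and $W=N$ gives a square lattice of height $N$ and unlimited length, with no missing links, at a cost of at most eight atoms per vertex. Three dimensional clusters need only a different list of speeds and a long enough flight. More importantly, the edges within the window $W$ are arbitrary, so the graph can follow the wiring of any circuit.

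By a \emph{circuit} we mean a sequence of layers on $N$ wires. In each layer the wires are partitioned into groups of bounded size, called \emph{locations}. The partitions, which we call the wiring, are fixed in advance and have no geometric restriction. Each location either applies a unitary, or measures or resets some of its wires in the $Z$ basis. This choice may depend on earlier outcomes. Classical control is taken to be noiseless and instantaneous throughout.

We first rewrite the circuit as a sequence of \emph{steps}. Step $t$ applies $J(\alpha)$ or $M$ to every wire, followed by $\CZ$ on a fixed matching $\mathcal{M}_t$ of the wires. Any unitary on a location is a bounded product of single-qubit gates and $\CZ$ gates. Two fixed $\CZ$ gates with suitable single-qubit gates give any controlled unitary, in particular either $\CZ$ or the identity \cite{Barenco}. One fixed pattern of $\CZ$ gates therefore serves for all operations at a location. By Euler's decomposition, every single-qubit gate is $J(0)J(\alpha_1)J(\alpha_2)J(\alpha_3)$ up to a phase. Hence each layer becomes a bounded number of steps, in which different locations do not interact.

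Now take a vertex $(w,t)$, numbered $tN+w$, for each wire $w$ and each $t=0,1,\dots$. Join $(w,t-1)$ to $(w,t)$, and join $(w,t)$ to $(w',t)$ when $\{w,w'\}\in\mathcal{M}_t$. Theorem \ref{th:graph} applies with $\Delta=3$, $L=14$ and $W=N$, so that
\begin{equation}\label{eq:F}
F\le 43(1+1/\delta)N .
\end{equation}
A quantum input is supplied on the donors with $t=0$, in place of $\ket{+}$. A quantum output is carried by the last $N$ vertex atoms, which are left unmeasured.

We call the $N$ cycles at B belonging to step $t$ its \emph{epoch}. A \emph{cell} of step $t$ consists of the cycles, at both stations, of two vertices matched by $\mathcal{M}_t$ or of one unmatched vertex. The \emph{pair} $(w,t)$ is the vertex atom $(w,t)$ together with its link towards $(w,t+1)$. A cell receives the pairs $(w,t-1)$ of its wires from at most two predecessor cells, and sends the pairs $(w,t)$ to at most two successors. Every other atom that it launches is received in its own cycles. We say that a pair \emph{holds} $\ket{\psi}$ if its state is $KX^xZ^z\ket{\psi}$, where $(x,z)$ is the frame recorded by the controller. In the last step there is no forward link and $K$ is omitted.

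\begin{lemma}\label{lem:cell}
If the incoming pairs of a cell hold a state, possibly entangled with other systems, then after the epoch its outgoing pairs hold the result of applying the step to that state. Apart from the results of $M$, all outcomes in the cell are uniformly random and independent of the state.
\end{lemma}

\begin{proof}
In the cycle of $(w,t)$, the fusion along the wire applies $\CZ$ between the old and new vertices and updates their frames, by (\ref{eq:fuse}). The old vertex atom arrives at the end of that cycle, when its frame is known. Measuring it performs $J(\alpha)$ as in (\ref{eq:step}), or $M$. The fusion along the matching edge acts on other atoms, so it may be regarded as coming last. It applies $\CZ$, which maps known frames to known frames.
\end{proof}

The device is therefore universal. Both the overtaking and the second cavity are needed for this, unless quantum circuits can be efficiently simulated classically. To see why, consider $n$ atoms that cross single-mode cavities once each and one at a time. Each atom adds at most one photon to a cavity, so a cavity has at most $n+1$ accessible states.

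Suppose first that there are $\nu$ cavities and no overtaking. The settings for an atom can depend only on outcomes from the atoms ahead of it. We may then simulate each atom from source to detector before starting the next, using a state vector of dimension $3(n+1)^\nu$. This is efficient for fixed $\nu$. Suppose instead that there is overtaking but only one cavity. Ordered by their passage through it, the atoms form a matrix product state of bond dimension at most $n+1$ \cite{Schon}. Each passage appends a tensor, and each rotation, measurement or reset changes one tensor, so all outcomes can again be sampled in polynomial time.

\section{Implementation}

The sequence of load, phase and unload is the one used to entangle three atoms by Rauschenbeutel \etal \cite{Rausch} and adopted within each beam in \cite{BV}. Here it also replaces the two-atom collision gate, so two atoms never have to overlap in a cavity. A reset can be made by briefly coupling the cavity to a cold load. It matters because a missing atom can leave a photon behind, which would otherwise corrupt later stars.

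The new requirement is a source with a programmable launch speed. The range of speeds can be as narrow as we wish, at the price of a longer flight, but each speed must be accurate. A relative error $\sigma$ shifts an arrival by up to about $\sigma F$ ticks, and we assume that $\sigma F$ is small enough for atoms to keep their slots. Any clocked beam that holds atoms for $F$ ticks has the same requirement. For a square lattice of height ten and $\delta=1$, equation (\ref{eq:sizes}) gives $F=432$. A tolerance of a tenth of a tick then requires $\sigma\approx2\times10^{-4}$, well beyond the 0.5\% selection considered in \cite{BV}.

The flight path grows in proportion to $W$, as an optical delay line would, but it contains no switches or gates. Qubits could be moved to ground state levels for the flight, which would lengthen their lifetime and weaken the interaction between passing atoms. Such transfers count as part of the station operations. We allow for a residual interaction in what follows.

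\section{Performance and decoherence}

Faults can occur at three kinds of \emph{site}, each with a weight $p_i$. A slot at a station, including the source or detector, has weight $p$. A tick in the flight of an atom has weight $\eta$. The overtaking of one atom by another also has weight $\eta$. The faulty sites are chosen at random in advance, subject only to
\begin{equation}\label{eq:noise}
\Pr[\mbox{all sites in $S$ are faulty}]\le\prod_{i\in S}p_i\qquad\mbox{for every set }S.
\end{equation}
At a faulty site, the atoms and cavity present undergo an arbitrary joint operation with an environment that persists throughout, and any outcome reported there is arbitrary. This includes missing or lost atoms, leakage to other levels, stray photons and detector errors. Loss need not be heralded, since the controller records a default bit when nothing is detected.

We compare this with the usual \emph{local stochastic noise} of rate $p'$ on a circuit. There a random set of locations is bad, and any $r$ given locations are all bad with probability at most $p'^{\,r}$. Input wires count as locations. The good locations are ideal. In each layer an adversary, who has a quantum memory and sees the classical record, replaces the bad locations by an arbitrary joint operation and supplies their outcomes. Reductions of this type are known for ordinary cluster states \cite{ND,AL}. In our device all atoms share two cavities, and faults can occur long before the step that they affect, so a separate proof is needed.

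\begin{theorem}\label{th:noise}
Under the noise (\ref{eq:noise}), the device runs any circuit of width $N$ with local stochastic noise of rate
\begin{equation}\label{eq:rate}
p'=b\,[\,6048\,\rme\,(p+\eta F)\,]^{1/12},
\end{equation}
where $F$ satisfies (\ref{eq:F}) and $b$ depends only on the largest size of a location.
\end{theorem}

\begin{proof}
The sites of a cell are the slots of its cycles, together with every site met, at any time, by an atom that it launches or receives. Call a cell \emph{faulty} if one of its sites is faulty. Call it \emph{spoiled} if it or one of its predecessors is faulty.

\emph{Damage does not spread.} Consider a cell that is not faulty, although its incoming pairs may be damaged or absent. Its stars are made correctly, since each begins with a successful reset. Each outgoing pair therefore starts in the range of $K$. Nothing acts on those two atoms until the next epoch, and operations on other systems cannot move them out of that subspace. It follows that every unspoiled cell receives pairs in the range of $K$. Its fusions also begin with successful resets. Lemma \ref{lem:cell} therefore applies to it, and each of its stars and fusions leaves the cavity empty.

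\emph{An adversary can reproduce the spoiled cells.} Fix the faulty sites. The adversary keeps a private simulation of the environment, the spoiled cells, and each cavity whenever an unspoiled cell is not using it. When an unspoiled cell resets a cavity, the adversary replaces its copy by the vacuum. It also tracks all frames, drawing the random outcomes of unspoiled cells itself, as Lemma \ref{lem:cell} allows.

At step $t$ the adversary takes each circuit wire that runs from an unspoiled cell into a spoiled one, and applies the frame and $K$ to make a pair. This is early enough. That pair meets no faulty site, or the cell that launched it would be faulty, and so it first interacts with the simulated systems during epoch $t$. The adversary then advances its simulation, in physical time order, to the end of epoch $t$, and reports the results of $M$ in the spoiled cells. The simulation includes any launches and faults of later spoiled cells that have occurred by then. These need no future data, since the settings at A are fixed in advance.

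Finally, each pair that runs from a spoiled cell into an unspoiled one lies in the range of $K$ and meets no faulty site. The adversary applies $K^\dagger$, removes the frame and returns the qubit to the circuit. In the same way it takes the inputs of spoiled cells at $t=0$ and returns their outputs at the end, where an absent or leaked atom is replaced by $\ket{0}$. The resulting circuit has the same action as the device, and is ideal on every unspoiled cell.

\emph{Spoiled cells are rare.} A cell has at most $4L$ slots, and hence at most $4L$ atoms. Each atom meets two slots and at most $F$ flight sites. It takes part in at most $2F$ overtakings, since the other atom must be launched within $F$ ticks of it. The sites of a cell thus have total weight at most $12L(p+\eta F)$. Including two predecessors and putting $L=14$, the sites able to spoil a given cell have total weight at most $504(p+\eta F)$. Conversely, a site belongs to at most four cells and so spoils at most twelve.

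If $r$ given cells are all spoiled, there are therefore at least $u=\lceil r/12\rceil$ faults among sites of total weight $\mu\le504r(p+\eta F)$. Summing (\ref{eq:noise}) over the $u$-element subsets of these sites bounds the probability by
\begin{equation}
\frac{\mu^u}{u!}\le\left(\frac{\rme\mu}{u}\right)^u\le[\,6048\,\rme\,(p+\eta F)\,]^{r/12}.
\end{equation}
Here we may assume that the bracket is at most one, as the theorem is otherwise trivial. Each location of the original circuit consists of at most a constant number $b$ of cells. Declare it bad, and hand it wholly to the adversary, if any of them is spoiled. A union bound over the choice of one cell in each of $r$ locations gives (\ref{eq:rate}).
\end{proof}

The width enters (\ref{eq:rate}) only through $\eta F$. The device thus behaves as a parallel computer with arbitrary wiring on of order $1/\eta$ qubits, at a noise rate that can be made any small constant. We apply two results about such computers, neither of which is ours.

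\medskip\noindent\textbf{Fact 1} (\cite{LZ}; \cite{Gu}, Theorem 3.4). There is a family of CSS codes of length $n$ with dimension and distance proportional to $n$, in which checks have bounded weight, each qubit lies in a bounded number of checks, and successive lengths have bounded ratio. There are constants $\beta,\beta'>0$ and a linear-time decoder with the following property, for $X$ and $Z$ errors separately. If the data error has weight $\ell$ modulo stabilisers, $u$ syndrome bits are wrong, and $\ell+u\le\beta'n$, then the error after correction has weight at most $\beta u$ modulo stabilisers.

\medskip\noindent\textbf{Fact 2} (\cite{GJ}, Theorem 1.1). There are constants $c_1,C_1>0$ such that every unitary Clifford--Toffoli circuit on $k$ qubits with $T$ Toffoli gates has an encoded simulation on $N\le C_1k$ qubits, of depth at most $C_1(k+T)$. The simulation is exact against any adversary with quantum memory who acts on fewer than $c_1N$ qubits at the input and at each time step. The encoding, the decoding and the bounded-degree interaction graph depend only on $k$. Inputs are encoded, the final decoding is ideal, and classical computation is free.

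\medskip
We keep these conventions for inputs and outputs. To fail with probability at most $\epsilon$ means that, outside a set of fault patterns of probability $\epsilon$, the decoded operation is exactly the intended one.

\begin{theorem}\label{th:main}
For every $\delta>0$ there are constants $p_0,c,C>0$ such that the following holds for all $p\le p_0$ and $0<\eta\le c$, with $k=\lfloor c/\eta\rfloor$.

(a) The device stores $k$ logical qubits for $R\ge1$ rounds of correction, each lasting $\Theta(1/\eta)$ ticks, and fails with probability at most $CR\,\rme^{-k}$.

(b) It runs any Clifford--Toffoli circuit on $k$ logical qubits with $T$ Toffoli gates in $O((k+T)/\eta)$ ticks, and fails with probability at most $C(k+T)\,\rme^{-k}$.

Apart from its beginning and end, the sequence of launch speeds is periodic and does not depend on the algorithm.
\end{theorem}

\begin{proof}
For each part we give a circuit with periodic wiring and width $k\le N=O(k)$ which succeeds whenever every layer has fewer than $\gamma N$ bad locations, for a constant $\gamma>0$.

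For (a), take the shortest code of Fact 1 that encodes at least $k$ qubits. In each round, measure every check with its own ancilla and apply the decoder's correction. This is a Clifford circuit of bounded depth. Suppose first that the faults are Pauli operators and outcome flips. A round then adds at most $\kappa\gamma n$ data errors, and the reported syndrome differs from that of the incoming error in at most $\kappa\gamma n$ bits, for a constant $\kappa$. Choose $\gamma$ so that $(\beta+2)\kappa\gamma\le\beta'$. By Fact 1 and induction, the error of each type after every round has weight at most $(\beta+1)\kappa\gamma n$ modulo stabilisers. For small $\gamma$ this is less than a quarter of the distance. For general faults, fix the measurement record and expand the adversary's operators in Paulis. Every term acts on the code as a multiple of one of these correctable errors, so ideal decoding recovers the state exactly.

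For (b), take the simulation of Fact 2. Its gates act on connected sets of bounded size in a fixed graph of bounded degree. Each such set meets a bounded number of others, so a bounded number of colours suffices to give intersecting sets different colours. Replace every layer by one sublayer for each colour, with the identity on unused sets and wires. The wiring is now periodic and depends only on $k$.

A bad location in a sublayer touches a bounded number of the operations of the original layer, counting idle wires. Before that layer, the adversary of Fact 2 swaps all wires of the touched operations into its memory and simulates them there. It leaves basis states behind that reproduce any reported outcomes, and swaps the outputs back after the layer. It thus acts on $O(\gamma N)$ qubits at each time step, which is fewer than $c_1N$ for small $\gamma$.

It remains to bound the probability. Choose $p_0$ so that $p+\eta F\le2p_0$ implies $p'\le(2\rme)^{-1/\gamma}$ in (\ref{eq:rate}). By (\ref{eq:F}), $\eta F=O(c)$, so we can choose $c$ to make $\eta F\le p_0$. A given layer then has $\gamma N$ or more bad locations with probability at most
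\begin{equation}
2^Np'^{\,\gamma N}\le\rme^{-N}\le\rme^{-k}.
\end{equation}
There are $O(R)$ layers in (a) and $O(k+T)$ in (b), and each takes $\Theta(N)$ ticks. A union bound gives the stated probabilities. Periodic wiring gives a periodic graph, and hence periodic speeds in Theorem \ref{th:graph}.
\end{proof}

We now show that no other arrangement of the same resources does better. Consider any machine with $q$ stationary qubits and $m$ sources, each emitting at most one carrier of dimension $d$ per tick. At the end of every tick, each carrier is permanently lost with probability $\eta$ and each stationary qubit is erased with probability $\eta$, all independently. We allow the machine perfect joint operations on everything that survives, and unlimited classical memory. This covers atomic beams and photonic delay lines alike. For our device it is a case of (\ref{eq:noise}) when $p\ge2\eta$. The argument is related to earlier limits on sequential and on small noisy computers \cite{AB,FMS,BHT}, but here the number of carriers in the machine is unrestricted.

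\begin{theorem}\label{th:limit}
Suppose that such a machine stores $k\ge1$ qubits across the end of some tick, with no quantum system outside it to help, and returns them with entanglement fidelity $1-\epsilon$. Then
\begin{equation}\label{eq:limit}
\epsilon\ge\frac12\,\eta^{q}\exp\left(-\frac{\pi^2m}{6\eta}\right).
\end{equation}
Moreover, $\epsilon\ge1/4$ whenever $k\ge q+1+(2m/\eta)\log_2d$.
\end{theorem}

\begin{proof}
Draw in advance the erasures and the loss time of every carrier that could be emitted. At the end of the given tick, at most $m$ of these carriers have been exposed exactly $j$ times, for each $j\ge1$, and each survives with probability $(1-\eta)^j$. Let $Y$ be the number of survivors.

For a fixed loss pattern, the storage channel passes through classical data and a quantum system of dimension $\chi\le2^qd^Y$. It therefore has Kraus operators $A_i$ of rank at most $\chi$. By the Cauchy--Schwarz inequality its entanglement fidelity is
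\begin{equation}\label{eq:fid}
4^{-k}\sum_i|\mathrm{tr}\,A_i|^2\le4^{-k}\chi\sum_i\mathrm{tr}\,A_i^\dagger A_i=2^{-k}\chi .
\end{equation}
The mean of $Y$ is at most $m/\eta$, so $Y<2m/\eta$ with probability at least $1/2$. For $k$ in the stated range (\ref{eq:fid}) is then at most $1/2$, which gives $\epsilon\ge1/4$.

For the first claim, $\Pr[Y=0]\ge\prod_{j\ge1}(1-\rme^{-\eta j})^m$. Since $-\ln(1-\rme^{-x})$ is decreasing,
\begin{equation}
-\sum_{j\ge1}\ln(1-\rme^{-\eta j})\le-\frac1\eta\int_0^\infty\ln(1-\rme^{-x})\,\rmd x=\frac{\pi^2}{6\eta}.
\end{equation}
Independently, all stationary qubits are erased in that tick with probability $\eta^q$. When both events occur $\chi=1$ and (\ref{eq:fid}) is at most $1/2$, which proves (\ref{eq:limit}).
\end{proof}

For fixed $m$, $q$ and $d$, both the number of stored qubits and $\log(1/\epsilon)$ are therefore $O(1/\eta)$. Theorem \ref{th:main} attains the two bounds at once.

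The factor $m$ can also be attained, by letting beams cross again. Suppose that $m$ copies of station A face $m$ copies of station B, and that an atom can be aimed at any of the latter along a path of length between $\Lambda$ and $(1+\delta)\Lambda$. Suppose also that the close encounters of any one atom still have total weight at most $2\eta F$. Take $N$ to be a multiple of $m$, number the vertices from zero, and treat vertex $j$ in cycle $\lfloor j/m\rfloor$ of the stations numbered $j\bmod m$. An edge now spans at most $N/m$ cycles, so $F=O(N/m)$, and the speeds lie within a factor $(1+\delta)^2$ of each other. The cells, epochs and counts in Theorem \ref{th:noise} are otherwise unchanged. Theorem \ref{th:main} then holds with $k=\Theta(m/\eta)$, for those $m$ that the geometry can accommodate.

These results have limits that should be kept in view. They establish scaling laws, and the constants in the proofs are far too poor to give a practical threshold. In particular they do not cover the source and detector efficiencies quoted in \cite{BV}. The gain over fixed delay lines relies on control of the launch speed: if its relative accuracy is $\sigma$, the restriction on $\sigma F$ means that $\eta$ must be replaced by $\eta+\sigma$. Part (b) of Theorem \ref{th:main} rests on the recent preprint \cite{GJ}, whose classical decoding need not be efficient. Part (a) and the other theorems do not depend on it.

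In summary, atoms that overtake one another in free flight give arbitrary connectivity to a device with one source, two cavities and one detector. Faults in this device stay local. It supports of order $1/\eta$ logical qubits with an error exponentially small in $1/\eta$, which is the best scaling that a fixed number of components allows.

\end{document}
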